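# Classical R-Operators and the Classification of Integrable Thirring Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the Lorentz-invariant massive nonlinear Dirac systems in 1+1 dimensions that have a nondegenerate higher symmetry. The number of components, the masses and the degree of the nonlinearity are arbitrary, and no Lagrangian or internal symmetry is assumed. One such symmetry forces the system to be cubic and to come from a triangular $R$-operator on a loop algebra twisted by an automorphism of order four. Conversely, every system of this origin has commuting local symmetries of all odd orders. In the unitary case the simple blocks are the Hermitian symmetric spaces and exactly two further series.

*2020 Mathematics Subject Classification:* 37K10; 37K30; 17B80; 17C50; 35Q41

## 1 Introduction

The massive Thirring model is integrable by means of an $sl(2)$-valued $U$-$V$ pair [1]. Skrypnyk [2] explained this pair through classical $R$-operators [3], using the triangular operators introduced by Guil and Mañas. He attached a generalized Thirring system to a reductive Lie algebra, an automorphism of finite order and an $R$-operator on the fixed subalgebra. Involutions give equations for spinor fields, among them the matrix Thirring equations of Tsuchida and Wadati [4]. The scheme was developed further in [5]. Other multicomponent models were found by Tsuchida [6], whose model is $Sp(k)$-invariant, and by Basu-Mallick and Sinha [7].

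All these results are sufficient conditions for integrability. Necessary conditions are known for two scalar fields [8] and for some $O(k)$-invariant hyperbolic equations [9, 10]. For evolution systems of NLS and derivative NLS type with any number of components, a symmetry of prescribed low order leads to Jordan pairs and triple systems [11, 12]. We know of no corresponding theorem for Thirring equations.

In this paper we enlarge the spinor case of the construction of [2] and prove that the enlarged construction is exhaustive. We consider all Lorentz-invariant systems
$$p_y=mq+F(p,q),\qquad q_x=mp+G(p,q)$$
for commuting vector fields $p,q$ of spin $\pm\frac12$, with $m$ invertible and diagonalizable. Theorem 1 says that the following are equivalent:

- there is one nondegenerate higher symmetry, of any order;
- the nonlinearity is cubic and satisfies four explicit algebraic conditions;
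- the system comes from an $R$-operator;
- there is an infinite commuting hierarchy of local symmetries.

The Lie algebra and the modified Yang–Baxter equation are thus consequences of integrability.

The enlargement is necessary, because the mass element need not be fixed by the automorphism. Theorem 2 lists the simple unitary blocks. Two series among them do not come from an involution with central mass element, as the matrix equations of [2] do. The simplest member is
$$p_y=q,\qquad q_x=p+i\,(p^\dagger q)\,p,\qquad p,q\in\mathbb C^k .$$
The Coxeter systems of [2] contain fields of other spins and are outside our classification.

Several of the tools are known. A higher symmetry forces amplitudes to vanish on resonance manifolds. This principle goes back to Zakharov and Schulman [13], and it underlies the symbolic method [14] and tree-level integrability [15]. The Lie algebra is recovered by the Tits–Kantor–Koecher construction; see [16] for Jordan pairs. Our Yang–Baxter condition is a relative one in the sense of [17]. Reductions of order four of matrix Thirring equations were introduced in [6].

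The paper is organized as follows. Section 2 constructs the hierarchies. Section 3 states the classification and builds the Lie algebra from the algebraic conditions. Section 4 derives those conditions from a symmetry. Section 5 treats the unitary case.

## 2 Classical R-operators and Thirring hierarchies

### 2.1 Dirac systems and their symmetries

Let $W$ be a finite-dimensional complex vector space. A *Dirac system* is a system for $W$-valued fields,
$$p_y=mq+F(p,q),\qquad q_x=mp+G(p,q). \tag{1}$$
Here $m$ is invertible and diagonalizable. Its eigenvalues are called *masses*, its eigenspaces are $W_\mu$, and the projections onto them are $\pi_\mu$. After changing signs in $q$ we may assume that distinct masses have distinct squares.

The nonlinearities are formal power series without linear terms. They are invariant under $(x,y,p,q)\mapsto(\lambda^{-2}x,\lambda^2y,\lambda p,\lambda^{-1}q)$. Thus $F=\sum_{j\ge1}F^{(j)}$ and $G=\sum_{j\ge1}G^{(j)}$, where $F^{(j)}$ has bidegree $(j,j+1)$ in $(p,q)$ and $G^{(j)}$ has bidegree $(j+1,j)$.

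A *symmetry* $p_t=\Phi$, $q_t=\Psi$ is a solution of the linearization of (1) by formal series in $\partial_x^jp$ and $\partial_y^jq$, $j\ge0$, whose homogeneous parts are polynomials. It is a *nondegenerate higher symmetry* if
$$\Phi=\Lambda\,\partial_x^np+(\text{terms of degree}\ge2),\qquad n\ge2,\quad \Lambda\in GL(W).$$
The linear part of the symmetry condition gives $[\Lambda,m^2]=0$, so $\Lambda$ preserves each $W_\mu$. Allowing linear terms of lower order changes nothing, since the Lorentz-homogeneous components of a symmetry are symmetries. Some nondegeneracy is needed, because a decoupled free field can be added to any system.

### 2.2 Loop algebras and commuting flows

A *Thirring datum* consists of three objects:

- a finite-dimensional complex Lie algebra $\mathfrak g=\bigoplus_{j\in\mathbb Z_4}\mathfrak g_j$;
- an element $K\in\mathfrak g_2$ such that $\mathrm{ad}_K$ is diagonalizable with kernel $\mathfrak g_0+\mathfrak g_2$;
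- a classical $R$-operator $R_0$ on $\mathfrak g_0$.

Put $r_\pm=(R_0\pm1)/2$. The modified Yang–Baxter equation for $R_0$ is equivalent to
$$[r_+X,r_-Y]=r_+[X,r_-Y]+r_-[r_+X,Y]. \tag{2}$$
Since $r_+-r_-=1$, it implies
$$[r_\pm X,r_\pm Y]=r_\pm\big([X,r_-Y]+[r_+X,Y]\big). \tag{3}$$

The *Thirring system* of the datum is the following system for $P\in\mathfrak g_1$, $Q\in\mathfrak g_3$:
$$P_y=[Q,K]-[r_-L_2^-,P],\qquad Q_x=[P,K]+[r_+L_2^+,Q], \tag{4}$$
where $L_2^+=\frac12[P,\mathrm{ad}_K^{-1}P]$ and $L_2^-=\frac12[Q,\mathrm{ad}_K^{-1}Q]$. It has the form (1) with $W=\mathfrak g_1$, $m^2=\mathrm{ad}_K^2$, $p=P$ and $q=m^{-1}[Q,K]$.

**Proposition 1.** *System (4) is equivalent to $U_y-V_x+[U,V]=0$, where*
$$U=u^2K+uP+r_+L_2^+,\qquad V=u^{-2}K+u^{-1}Q-r_-L_2^- .$$
*For every odd $n$ it has a polynomial symmetry $P_t=\mathrm{ad}_K^{1-n}\partial_x^nP+\cdots$ and a polynomial symmetry $Q_t=\mathrm{ad}_K^{1-n}\partial_y^nQ+\cdots$, where the dots are nonlinear. All these symmetries commute.*

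*Proof.* On the loop algebra $\bigoplus_{j\in\mathbb Z}\mathfrak g_ju^j$ put
$$\Pi_+=\mathrm{pr}_{>0}+r_+\mathrm{pr}_0,\qquad \Pi_-=-\mathrm{pr}_{<0}+r_-\mathrm{pr}_0 .$$
These are the operators $(R\pm1)/2$ of the triangular $R$-operator [2, Example 2], so they satisfy (2) and (3). Define
$$L^\pm=e^{\mathrm{ad}Z^\pm}K=\sum_{j\ge0}L_j^\pm u^{\mp j},\qquad Z^\pm=\sum_{j>0\text{ odd}}Z_j^\pm u^{\mp j},\quad Z_j^\pm\in\mathfrak g_{\mp j}.$$
Let $\mathcal P$ be the ring of polynomials in the components of all $Z_j^\pm$. For odd $n$ set $M_n^\pm=\pm\Pi_\pm(u^{\pm2n}L^\pm)$, and consider the flows
$$\partial_n^\epsilon L^\pm=[M_n^\epsilon,L^\pm],\qquad \epsilon=\pm. \tag{5}$$

*The flows are derivations of $\mathcal P$.* In the equation for $L^+$ we may replace $M_n^+$ by $\Pi_-(u^{2n}L^+)$. So this equation always has the form $\partial L^+=[M,L^+]$, where $M$ contains no positive powers of $u$. The operator $\mathrm{ad}_K$ kills the even part of a series and is injective on the odd part. Hence the equation is equivalent to
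$$\frac{\sinh \mathrm{ad}Z^+}{\mathrm{ad}Z^+}\,\partial Z^+=\big(e^{-\mathrm{ad}Z^+}M\big)_{\rm odd},$$
which determines $\partial Z_j^+$ recursively and polynomially. The same argument applies to $L^-$.

*The flows commute.* For any two of them,
$$\partial_bM_a-\partial_aM_b+[M_a,M_b]=0 .$$
For opposite signs this is (2). For equal signs it is (3), because the two multiples of $L^\pm$ commute. It follows that $[\partial_a,\partial_b]L^\pm=0$.

*The flows are local.* Put $\partial_x=\partial_1^+$, $\partial_y=\partial_1^-$, $P=L_1^+$ and $Q=L_1^-$. Then $L_2^\pm$ are as in (4), $M_1^+=U$ and $M_1^-=V$. The equations for $\partial_yL_1^+$ and $\partial_xL_1^-$ are (4).

For odd $j$ we have $L_j^\pm=[Z_j^\pm,K]$ plus nonlinear terms in the earlier $Z_i^\pm$. So the odd $L_j^\pm$ generate $\mathcal P$ freely, and the even ones with $j\ge2$ are nonlinear polynomials in their predecessors. From
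$$\partial_xL_j^+=[K,L_{j+2}^+]+[P,L_{j+1}^+]+[r_+L_2^+,L_j^+]$$
we get $\partial_x^iP=\mathrm{ad}_K^iL_{2i+1}^+$ plus nonlinear terms in $L_1^+,\dots,L^+_{2i-1}$. The same holds for $\partial_y^iQ$ and $L^-$. Therefore $\mathcal P$ is the free polynomial ring in the $\partial_x^iP$ and $\partial_y^iQ$, and the flows (5) are symmetries of (4). Their linear parts follow from
$$\partial_n^+P=[K,L_{2n+1}^+]+[r_-L_{2n}^+,P]$$
and its counterpart for $Q$.

Finally, the zero-curvature equation holds in $\mathcal P$, so it follows from (4). Its coefficients of $u^{\pm1}$ are (4). ∎

**Remark 1.** Let $\mathfrak a=\mathfrak a_{\bar0}+\mathfrak a_{\bar1}$ be the grading by an involution. Let $K_0$ be central in $\mathfrak a_{\bar0}$, with $\mathrm{ad}_{K_0}$ diagonalizable and invertible on $\mathfrak a_{\bar1}$. The twisted loop algebra of $\mathfrak a$ modulo $u^4-1$, with $K=u^2K_0$ and any $R_0$, is a Thirring datum. We call such data *involutive*. For $\mathfrak a=gl(k+l)$ and $r_+$ the projection of $gl(k)\oplus gl(l)$ onto $gl(k)$, system (4) is, up to scaling, the matrix Thirring system of [2, 4].

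## 3 Thirring systems and Jordan triple systems

Write the cubic terms of (1) as
$$F^{(1)}=\tfrac12B(q,q)p,\qquad G^{(1)}=\tfrac12A(p,p)q,$$
where $A,B:W\times W\to\mathrm{End}\,W$ are symmetric and bilinear. We also regard $A$ and $B$ as maps on $W\otimes W$, on which operators act by the Leibniz rule. Put
$$C=A-B,\qquad D(a,b)c=C(a,b)c+C(b,c)a-C(a,c)b .$$
Then $D(a,b)c$ is symmetric in $a$ and $c$, and $D(a,b)+D(b,a)=2C(a,b)$. Consider the following conditions.

**(I)** All $A(a,b)$ and $B(a,b)$ commute with $m$. For $\mu\ne\nu$,
$$A(W_\mu,W_\nu)=B(W_\mu,W_\nu)=0,\qquad C(W_\mu,W_\mu)W_\nu=0 .$$

**(II)** $[D(a,b),D(c,d)]=D(D(a,b)c,d)+D(c,D(b,a)d)$.

**(III)** $[A(\xi),C(\eta)]=C(A(\xi)\eta)$ for all $\xi,\eta\in W\otimes W$.

**(IV)** $[A(\xi),B(\eta)]=B(A(\xi)\eta)-A(B(\eta)\xi)$ for all $\xi,\eta\in W\otimes W$.

Condition (II) is the Jordan triple identity with one sign reversed. It says that $(W,W)$ is a Jordan pair with products $D$ and $-D$.

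**Theorem 1.** *For a Dirac system (1) the following are equivalent.*

*(a) It has a nondegenerate higher symmetry.*

*(b) $F=F^{(1)}$, $G=G^{(1)}$, and (I)–(IV) hold.*

*(c) It is the Thirring system (4) of a Thirring datum.*

*(d) It has commuting polynomial symmetries $p_t=m^{1-n}\partial_x^np+\cdots$ and $q_t=m^{1-n}\partial_y^nq+\cdots$ for all odd $n$.*

Proposition 1 gives (c)⇒(d), and (d)⇒(a) is clear. The next proposition gives (b)⇒(c). The implication (a)⇒(b) is proved in Section 4.

**Proposition 2.** *A cubic Dirac system satisfying (I)–(IV) is the Thirring system of a Thirring datum.*

*Proof.* *The Lie algebra.* By (I), $D(W_\lambda,W_\mu)W_\nu=0$ unless $\lambda=\mu=\nu$. Take two copies $W^\pm$ of $W$. Let $\delta(a\otimes b)$ act as $D(a,b)$ on $W^+$ and as $D(b,a)$ on $W^-$. It then acts on
$$\mathcal T=\bigoplus_\mu W_\mu^+\otimes W_\mu^-,$$
and (II) says that $[\delta(\xi),\delta(\eta)]=\delta(\delta(\xi)\eta)$.

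Let $\mathcal N$ be the span of the elements $\delta(\xi)\eta+\delta(\eta)\xi$. It is invariant under every $\delta(\xi)$, and $\delta(\mathcal N)=0$. So $\mathfrak l=\mathcal T/\mathcal N$ is a Lie algebra with $[\xi,\eta]=\delta(\xi)\eta$. Let $\langle a,b\rangle\in\mathfrak l$ be the class of $\sum_\mu\pi_\mu a\otimes\pi_\mu b$. On $\hat{\mathfrak t}=W^+\oplus\mathfrak l\oplus W^-$ put
$$[\xi,a^\pm]=\delta(\xi)a^\pm,\qquad [a^+,b^-]=-\tfrac12\langle ma,b\rangle,\qquad [W^\pm,W^\pm]=0 .$$
The Jacobi identity for three vectors is the symmetry of $D(a,b)c$ in $a,c$. Its other cases hold by construction.

Let $\mathfrak d$ be the Lie algebra of operators $X$ that commute with $m$ and satisfy $[X,C(\eta)]=C(X\eta)$. Symmetrizing (II) in $a,b$ and in $c,d$ shows that $C(\xi)\in\mathfrak d$. By (III), $A(\xi)$ and $B(\xi)$ also lie in $\mathfrak d$. The algebra $\mathfrak d$ acts on $\hat{\mathfrak t}$ by derivations. So does the operator $K$ that equals $\pm m$ on $W^\pm$ and zero on $\mathfrak l$. Put
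$$\mathfrak g=(\mathfrak d\oplus\mathbb CK)\ltimes\hat{\mathfrak t}.$$
The rules
$$\tau a^\pm=ia^\mp,\qquad \tau\langle a,b\rangle=\langle b,a\rangle,\qquad \tau K=-K,\qquad \tau|_{\mathfrak d}=1$$
define an automorphism with $\tau^4=1$. Let $\mathfrak g_j$ be its eigenspace for $i^j$. Then $K\in\mathfrak g_2$ and $\ker\mathrm{ad}_K=\mathfrak g_0+\mathfrak g_2$. Also $\mathfrak g_0=\mathfrak d\ltimes\mathfrak h$, where $\mathfrak h\subset\mathfrak l$ is the image of the symmetric tensors. An element $\xi\in\mathfrak h$ acts on both $W^\pm$ as $C(\xi)$.

*The $R$-operator.* From (IV) and $B(\eta)\in\mathfrak d$ we get
$$[B(\xi),B(\eta)]=[A(\xi),B(\eta)]+[B(\eta),C(\xi)]=B\big(A(\xi)\eta-B(\eta)\xi\big). \tag{6}$$
Add the same identity with $\xi$ and $\eta$ exchanged. This shows that $B$ vanishes on all elements $\sigma(\xi,\eta)=C(\xi)\eta+C(\eta)\xi$.

Take $\xi=a\otimes b$ and $\eta=c\otimes d$, and expand $D$. Modulo skew tensors,
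$$\delta(\xi)\eta+\delta(\eta)\xi\equiv\sigma(a\otimes b,c\otimes d)+\sigma(b\otimes c,a\otimes d)-\sigma(a\otimes c,b\otimes d).$$
Thus $B(\mathcal N)=0$, and $B$ defines a map $\mathfrak h\to\mathfrak d$. Its graph $\Gamma=\{B(\xi)+\xi\}$ is a subalgebra of $\mathfrak g_0$, because (6) gives
$$[B(\xi)+\xi,\,B(\eta)+\eta]=B(\chi)+\chi,\qquad \chi=A(\xi)\eta-B(\eta)\xi .$$
So $\mathfrak g_0=\Gamma+\mathfrak d$ is a Kostant–Adler–Symes decomposition, and $R_0=\mathrm{pr}_\Gamma-\mathrm{pr}_{\mathfrak d}$ is an $R$-operator. For $\xi\in\mathfrak h$ we have $r_+\xi=B(\xi)+\xi$ and $r_-\xi=B(\xi)$. These act on $W^\pm$ as $A(\xi)$ and $B(\xi)$ respectively.

*The equations.* Put $P=p^++p^-$ and $Q=q^--q^+$. Then
$$[Q,K]=(mq)^++(mq)^-,\qquad [P,K]=(mp)^--(mp)^+,$$
and $L_2^+=\frac12\langle p,p\rangle$, $L_2^-=-\frac12\langle q,q\rangle$. So (4) is the given system. ∎

## 4 Higher symmetries and the Yang–Baxter equation

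### 4.1 Multi-wave solutions

Choose masses $\mu_1,\dots,\mu_N$, vectors $w_i\in W_{\mu_i}$ and independent variables $z_i$. Put $k_i=\mu_iz_i$ and $l_i=\mu_i/z_i$. Let $e_i$ be commuting symbols with
$$e_i^2=0,\qquad \partial_xe_i=k_ie_i,\qquad \partial_ye_i=l_ie_i .$$
For a nonempty set $I$ of indices write $e_I=\prod_{i\in I} e_i$, $k_I=\sum_{i\in I} k_i$ and $l_I=\sum_{i\in I} l_i$.

System (1) has a unique solution $p=\sum p_Ie_I$, $q=\sum q_Ie_I$ with $p_{\{i\}}=w_i$ and $q_{\{i\}}=w_i/z_i$. For $|I|\ge2$ it is given by
$$(k_Il_I-m^2)\,p_I=\mathcal A_I:=k_IF_I+mG_I,\qquad mq_I=l_Ip_I-F_I. \tag{7}$$
Here $F_I$ and $G_I$ are the coefficients of $e_I$ in $F(p,q)$ and $G(p,q)$, and they involve only proper subsets of $I$. The $p_I$ and $q_I$ are rational in $z$ and multilinear in $w$. They vanish when $|I|$ is even.

Let $S=\{1,\dots,N\}$, let $\mu_0$ be a further mass, and put $k_0=-k_S$. Then
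$$f:=\sum_{i=0}^N\mu_i^2\prod_{j\ne i}k_j=-k_1\cdots k_N\,(k_Sl_S-\mu_0^2)$$
is a form of degree $N$ on the hyperplane $k_0+\dots+k_N=0$.

**Lemma 1.** *(i) For $N\ge4$ the form $f$ is irreducible. For $N=3$ its linear factors are the $k_i+k_j$ for which $\mu_i=\mu_j$ and the other two masses are also equal.*

*(ii) Let $N\geq3$ and $h=\sum_{i=0}^N\lambda_ik_i^n$, with $n\ge2$ and all $\lambda_i\ne0$. No irreducible factor of $f$ of degree at least two divides $h$.*

*Proof.* On $k_i=0$ the form $f$ is a product of the $N$ pairwise nonproportional linear forms $k_j$, $j\ne i$. Assign the edge $ij$ of the complete graph on $\{0,\dots,N\}$ to the irreducible factor that vanishes on $k_i=k_j=0$. A factor of degree $d$ receives a $d$-regular graph on all the vertices.

(i) Let $N\ge4$. At a generic point of $k_i=k_j=k_r=0$, the lowest part of $f$ is a nonzero multiple of
$$\mu_i^2k_jk_r+\mu_j^2k_ik_r+\mu_r^2k_ik_j .$$
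This quadric is irreducible, so only one factor of $f$ vanishes at that point. Hence the three edges of every triangle belong to the same factor, and $f$ is irreducible.

For $N=3$ a linear factor receives a perfect matching, so it is proportional to some $k_i+k_j$. Substituting $k_j=-k_i$ into $\sum\mu_r^2/k_r$ gives the condition on the masses.

(ii) For $N\ge4$, the form $f$ vanishes on $k_1=k_2=0$. The form $h$ does not, since after elimination of $k_0$ it contains the monomial $k_3^{n-1}k_4$.

Let $N=3$, and let $ij$ be an edge of a factor that divides $h$. Consider the point $k_i=k_j=0$, $k_r=-k_s=1$. There $h=0$, which gives $dh=-n\lambda_r(dk_i+dk_j)$. At the same point $df=-(\mu_i^2dk_j+\mu_j^2dk_i)$. These differentials must be proportional, so $\mu_i=\mu_j$. The graph of a factor of degree at least two is connected, so all four masses would be equal. But then $f$ is a product of linear forms by (i). ∎

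**Lemma 2.** *Suppose that (1) has a nondegenerate higher symmetry. Let $N\geq 3$ be odd, and let $g$ be an irreducible factor of $f$ of degree at least two. Then $\pi_{\mu_0}\mathcal A_S$ has no pole along $g=0$ and vanishes there.*

*Proof.* Let $I$ be a proper subset of $S$. Then $p_I$ and $q_I$ have no pole along $g=0$. For $N=3$ this is clear. For $N\ge5$ it holds because $g=f$ involves every variable $k_1,\dots,k_N$. Hence $\mathcal A_S$ has no pole there either.

Evaluating $(\Phi,\Psi)$ on the multi-wave solution gives a solution of the linearized system. Varying each $w_i$ in the direction $k_i^n\Lambda w_i$ gives another. The two have the same coefficients of the $e_i$. They therefore coincide, by induction on $|I|$, since $k_Il_I-m^2$ is invertible for $|I|\ge2$. Comparing coefficients of $e_S$ gives
$$\sum_{i=1}^Nk_i^n\,p_S(\dots,\Lambda w_i,\dots)-k_S^n\Lambda p_S=\text{a polynomial in } k_I,\,l_I,\,p_I,\,q_I\quad(I\subsetneq S).$$

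Apply $\pi_{\mu_0}$. The left side becomes a linear operator applied to the multilinear map $\pi_{\mu_0}p_S$. The eigenvalues of this operator have the form $h$ of Lemma 1(ii), so it is invertible at the generic point of $g=0$. Hence $\pi_{\mu_0}p_S$ has no pole along $g=0$, and the claim follows from (7). ∎

For the rest of this section we assume (a).

### 4.2 Case of three waves

Put $\nu=\mu_0$, $\alpha_3=\pi_\nu A(w_1,w_2)w_3$ and $\beta_3=\pi_\nu B(w_1,w_2)w_3$. Define $\alpha_1,\alpha_2,\beta_1,\beta_2$ cyclically. By (7),
$$z_1z_2z_3\,\pi_\nu\mathcal A_{123}=k_S(z_1\beta_1+z_2\beta_2+z_3\beta_3)+\nu(z_2z_3\alpha_1+z_1z_3\alpha_2+z_1z_2\alpha_3). \tag{8}$$

If $f$ is an irreducible cubic, then the quadratic form (8) is zero by Lemma 2. The coefficients of $z_i^2$ give $\beta_i=0$, and then $\alpha_i=0$.

If $\mu_1=\mu_2$ and $\mu_3=\nu$, then
$$k_Sl_S-\nu^2=\frac{(k_1+k_2)(k_Sz_3+\nu z_1z_2)}{z_1z_2z_3}. \tag{9}$$
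When moreover $\mu_1\ne\nu$, the second factor in the numerator is irreducible, so it divides (8). This gives $\alpha_3=\beta_3$, and the other four vectors vanish.

Up to relabelling, these cases cover every choice of four masses that are not all equal. Together they prove (I).

We also need the pole of $p_{123}$ in the situation of (9), where now $\mu_1=\nu$ is allowed. By (I), $\mathcal A_{123}\in W_\nu$. Put $s=k_1+k_2$, $z_1=z$, $z_3=\zeta$ and $\xi=w_1\otimes w_2$. Formulas (8) and (9) give
$$k_Sl_S-\nu^2=\gamma(z,\zeta)s+O(s^2),\qquad \mathcal A_{123}\big|_{s=0}=\gamma(z,\zeta)\,T(\xi;z,\zeta)w_3, \tag{10}$$
where $\gamma(z,\zeta)=\nu(z^2-\zeta^2)/(z^2\zeta)$ and
$$T(a\otimes b;z,\zeta)=B(a,b)+\frac z2\left(\frac{D(a,b)}{z-\zeta}+\frac{D(b,a)}{z+\zeta}\right). \tag{11}$$
Consequently
$$(p_{123},\,q_{123})=s^{-1}(w',\,w'/\zeta)+O(1),\qquad w'=T(\xi;z,\zeta)w_3. \tag{12}$$
So the pole is a plane wave with the same $z_3$ and a new amplitude. Note that $T\to A$ as $z/\zeta\to\infty$, and $T\to B$ as $z/\zeta\to0$.

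### 4.3 Case of five waves

Take $\mu_1=\mu_2$, $\mu_3=\mu_4$ and $\mu_5=\mu_0=\nu$. Put
$$\xi=a\otimes b=w_1\otimes w_2,\qquad \eta=c\otimes d=w_3\otimes w_4 .$$
Use the coordinates $z=z_1$, $v=z_3$, $\zeta=z_5$, $s=k_1+k_2$ and $t=k_3+k_4$. We work near a point with $s=t=0$ and generic $z,v,\zeta$. There
$$k_Sl_S-\nu^2=\gamma(z,\zeta)s+\gamma(v,\zeta)t+\text{higher terms in }s,t. \tag{13}$$

The amplitude $\mathcal A_S$ is the sum of a regular contribution of $F^{(2)},G^{(2)}$ and of cubic vertices with one leg $(p_I,q_I)$, $|I|=3$. Such a leg is singular at our point only if $I\supset\{1,2\}$ or $I\supset\{3,4\}$. Thus
$$\pi_\nu\mathcal A_S=X/s+Y/t+\text{regular},$$
with $X$ and $Y$ regular.

By (12), the value of $X$ at $s=t=0$ is the sum over $j=3,4,5$ of $\mathcal A_{345}$ with $w_j$ replaced by $T(\xi;z,z_j)w_j$. The value of $Y$ is found in the same way. By (10), these values are
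$$X=\gamma(v,\zeta)\big(T(\eta;v,\zeta)T(\xi;z,\zeta)+T(\eta';v,\zeta)\big)w_5,$$
$$Y=\gamma(z,\zeta)\big(T(\xi;z,\zeta)T(\eta;v,\zeta)+T(\xi';z,\zeta)\big)w_5,$$
where
$$\eta'=T(\xi;z,v)c\otimes d+c\otimes T(\xi;z,-v)d,$$
$$\xi'=T(\eta;v,z)a\otimes b+a\otimes T(\eta;v,-z)b .$$

By Lemmas 1 and 2, $\pi_\nu\mathcal A_S$ vanishes on the zero set of (13). Approach $s=t=0$ within that set, so that $t/s\to-\gamma(z,\zeta)/\gamma(v,\zeta)$. We obtain $X/\gamma(v,\zeta)=Y/\gamma(z,\zeta)$, that is,
$$[T(\xi;z,\zeta),\,T(\eta;v,\zeta)]=T(\eta';v,\zeta)-T(\xi';z,\zeta). \tag{14}$$
This is a classical Yang–Baxter equation with spectral parameters, and it contains the three remaining conditions.

Letting $z\to\infty$ and $v\to0$ in (14) gives (IV). The residue of (14) at $\zeta=v$ is
$$[T(\xi;z,v),D(c,d)]=D(T(\xi;z,v)c,\,d)+D(c,\,T(\xi;z,-v)d).$$
Its residue at $z=v$ is (II). Its limit as $z\to\infty$, symmetrized in $c,d$, is (III).

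If $a,b$ or $c,d$ have different masses, then all terms of (II)–(IV) vanish by (I). So (I)–(IV) hold in full.

### 4.4 Case of higher nonlinearities

Suppose that $(F^{(j)},G^{(j)})\ne0$ for some $j\ge2$. Take the least such $j$ and put $N=2j+1$.

The cubic truncation of (1) satisfies (I)–(IV). By Propositions 2 and 1 it has a nondegenerate higher symmetry. Lemma 2 therefore applies both to (1) and to its truncation.

The two systems have the same $p_I,q_I$ for $|I|<N$. After multiplication by $z_1\cdots z_N$, the difference of their amplitudes $\pi_\nu\mathcal A_S$ is
$$k_S\sum_{|I|=j}\phi_I\prod_{i\in I}z_i+\nu\sum_{|I|=j+1}\psi_I\prod_{i\in I}z_i .$$
Here $\phi_I$ and $\psi_I$ are the polarizations of $\pi_\nu F^{(j)}$ and $\pi_\nu G^{(j)}$, with the $w_i$, $i\in I$, in the $p$-slots and the other $w_i$ in the $q$-slots.

This polynomial has degree $j+1$, and it is divisible by the irreducible form $f$ of degree $2j+1$. Hence it is zero. The monomials containing a square give $\phi_I=0$, and then $\psi_I=0$. The masses and the vectors $w_i$ were arbitrary, so $F^{(j)}=G^{(j)}=0$. This contradiction completes the proof of Theorem 1. ∎

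**Example 1.** The Soler model can be written as
$$p_y=(1+\varphi(\omega))q,\qquad q_x=(1+\varphi(\omega))p,$$
where $p,q\in\mathbb C=\mathbb R^2$, $\omega=\mathrm{Im}\,\bar pq$ and $\varphi(0)=0$. If it has a nondegenerate higher symmetry, then $\varphi$ is linear by Theorem 1. This leaves the massive Gross–Neveu model, for which $B=-A$. Conditions (III) and (IV) then give $[A(\xi),A(\eta)]=0$. But for $\varphi\ne0$ the operators $A(\xi)$ span $sl(2)$. So no Soler model with a nonzero power series $\varphi$ has such a symmetry.

## 5 Unitary Thirring equations

Let $W$ be the complexification of a Euclidean space $H$. We call (1) *unitary* if $m$ is real, symmetric and positive, $F$ and $G$ are real, and $(p,F)=(q,G)=0$. Then $\partial_y|p|^2=\partial_x|q|^2$, which is the conservation law of a positive charge. The operators $A(a,b)$ and $B(a,b)$, $a,b\in H$, are skew. Let $\mathfrak c\subset so(H)$ be the real span of the $C(a,b)$.

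Consider three types of pairs $(H,C)$.

1. $H=\mathfrak p$ and $C(a,b)=\mathrm{ad}[Ja,b]$, where $\mathfrak k+\mathfrak p$ is an irreducible Hermitian symmetric pair with complex structure $J$. Here $\mathfrak c=\mathfrak k$.
2. $H=\mathbb C^k$, $k\ge2$, and $C(a,a)=i\,aa^\dagger$. Here $\mathfrak c=u(k)$.
3. $H=\mathbb C^{2k}$, $k\ge2$, and $C(a,a)=i\,(aa^\dagger-\tilde a\tilde a^\dagger+|a|^2)$, where $\tilde a=\Omega\bar a$ and $\Omega$ is the standard symplectic matrix. Here $\mathfrak c=sp(k)\oplus u(1)$.

Each type satisfies (II). For type 1 this follows from Remark 1 and Theorem 1.

For the other types, let $\{a,b,c\}$ be a Jordan triple product, and let $J$ be an automorphism of it with $J^2=-1$. Then $D(a,b)c=\{a,Jb,c\}$ satisfies (II). Up to a scalar factor, type 2 comes from
$$\{a,b,c\}=(a,b)c+(c,b)a-(a,c)b$$
on $\mathbb R^{2k}=\mathbb C^k$, with $J=i$. The complexification of type 3 comes from $ab^Tc+cb^Ta$ on complex $2k\times2$ matrices, with $J=\Omega^T$. In this case a matrix with columns $a_1,a_2$ has coordinates $a=a_1+ia_2$ and $\tilde a=a_1-ia_2$.

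**Theorem 2.** *Let a unitary Dirac system have a nondegenerate higher symmetry. Then there is an orthogonal decomposition $H=H_0\oplus H_1\oplus\dots\oplus H_r$ with $C=0\oplus C_1\oplus\dots\oplus C_r$. For $i\ge1$, the mass $m$ is scalar on $H_i$, and $(H_i,C_i)$ is of type 1, 2 or 3 up to a nonzero real factor.*

*If $H_0=0$, then $A=r_+C$ and $B=r_-C$ for an $R$-operator on $\mathfrak c$. Conversely, any sum of such blocks, with any positive masses on the blocks and any $R$-operator on $\mathfrak c$, gives a unitary system with the properties of Theorem 1.*

*Proof.* Let $\mathfrak t=W^+\oplus\mathfrak t_0\oplus W^-$ be the quotient of $\hat{\mathfrak t}$ with $\mathfrak t_0=\delta(\mathfrak l)$. The $\tau$-fixed part of $\mathfrak t_0$ is $\mathfrak c_{\mathbb C}$.

*The radical.* The radical of $\mathfrak t$ is invariant under the grading derivation, $K$, $\tau$ and complex conjugation. So it meets $W^\pm$ in the complexification of one subspace $H_0\subset H$, which is invariant under $\mathfrak c$ and $m$.

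A derivation maps the radical into the nilradical [18, Ch. III]. Applied to $K$, this shows that $H_0^\pm$ lie in the nilradical. For $e\in H_0$ and $a\in H$, the operator $-C(ma,e)$ is the action of $[a^+,e^-]+[e^+,a^-]$ on $W^+$. It is therefore nilpotent. It is also skew, so it is zero. Thus $C(H,H_0)=0$, and
$$D(e,a)b=D(a,b)e=-D(a,e)b=C(a,b)e .$$

Put $X=C(a,a)$ and apply (II) for $[D(e,a),D(a,a)]$ to the vector $a$. The result is
$$C(a,Xa)e=3X^2e .$$
The scalar product with $e$ gives $|Xe|^2=0$. So $\mathfrak cH_0=0$, and $H_0$ splits off. The radical of the remaining summand of $\mathfrak t$ lies in $\mathfrak t_0$ and commutes with $W^\pm$, so it is zero.

*The blocks.* The $\tau$-orbits of the simple ideals of this summand define subspaces $W_i\subset W$ on which $C$ is block diagonal. The mass is scalar on each $W_i$, because the eigenspaces of $m$ define $\tau$-invariant ideals.

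Each $W_i$ is real. Otherwise, for $X\in C(W_i,W_i)$, both $X$ and $iX$ would be restrictions of elements of $\mathfrak c$, and so $X=0$. The real forms $H_i$ are orthogonal, because $H_i=\mathfrak c_iH_i$ and $\mathfrak c_iH_j=0$ for $j\neq i$. We may now assume that there is one block.

Suppose first that $\mathfrak t=\mathfrak s\oplus\tau\mathfrak s$ with $\mathfrak s$ simple. Then $\mathfrak c_{\mathbb C}\cong\mathfrak s_0$ and $W\cong\mathfrak s_1\oplus\mathfrak s_{-1}$. The map $C$ is proportional to $\mathrm{ad}[\varepsilon a,b]$, where $\varepsilon$ is the grading element. This is the complexification of type 1.

Suppose now that $\mathfrak t$ is simple, with Killing form $\kappa$. Since $\kappa$ is $\tau$-invariant, the form $\omega(a,b)=\kappa(a^+,b^-)$ is symplectic. On $\mathfrak t_0\subset gl(W)$ the involution $\tau$ is minus the $\omega$-adjoint. By Schur's lemma it determines $\omega$, and hence $D$, up to a scalar. The algebra $\mathfrak c_{\mathbb C}$ preserves both $\omega$ and the metric, so it acts reducibly on $W$.

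We go through the possible $\mathfrak t_0$-modules $W$, that is, the simple complex Jordan pairs [16, §17].

- $W=\mathbb C^n\otimes\mathbb C^l$. If $\tau$ exchanges the two factors, then $\omega$ is symmetric, which is excluded. Otherwise $\omega$ is the product of a skew form and a symmetric form, say with $\mathfrak c_{\mathbb C}=sp(n,\mathbb C)\oplus so(l,\mathbb C)$. Reducibility forces $l=2$. This gives type 3 for $n\ge4$, and type 2 with $k=2$ for $n=2$.
- $W=S^2\mathbb C^n$ with $n\ge3$, or $W=\Lambda^2\mathbb C^n$ with $n\ge5$. Here $\omega$ is induced by the tensor square of a symmetric or skew form on $\mathbb C^n$. It is therefore symmetric, which is excluded.
- $W=\mathbb C^n$, $n\ge5$, with $\mathfrak t_0=so(n)\oplus\mathbb C$. Here $\omega=(J\cdot,\cdot)$, where $J$ is skew and normalizes $so(n)$. So $J^2$ is scalar, which gives type 2.
- $W$ is the half-spin module of $so(10)$. Then $\tau$ is outer, and $\mathfrak c_{\mathbb C}=so(l)\oplus so(10-l)$ with $l$ odd. This algebra acts irreducibly, which is excluded.
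- $\dim W=3$ or $27$. There is no symplectic form.

In every surviving case $W=E\oplus E^*$, where $E$ is irreducible and the centre of $\mathfrak c_{\mathbb C}$ acts on $E$ nontrivially. Since $\mathfrak c$ is a compact real form, $H\cong E$ as a real $\mathfrak c$-module. The map $C$ pairs $E$ with $E^*$, so this identification changes it only by a scalar. That scalar is real because $C$ is real.

*The $R$-operator.* Let $H_0=0$, so that $\mathfrak t$ is semisimple. All its derivations are inner, and hence $\mathfrak d=\mathfrak c_{\mathbb C}$. The algebra $\hat{\mathfrak t}$ is a perfect central extension of $\mathfrak t$, so $\hat{\mathfrak t}=\mathfrak t$. Thus $C$ identifies $\mathfrak h$ with $\mathfrak c_{\mathbb C}$.

It follows that $B=r_-C$ and $A=r_+C$ for real maps $r_\pm:\mathfrak c\to\mathfrak c$ with $r_+-r_-=1$. Condition (IV) is now exactly (2). Conversely, for any such choice (I)–(III) hold, and (2) gives (IV). ∎

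**Remark 2.** When $H_0\neq0$, the possible $A$ and $B$ are still characterized by (I)–(IV), but we do not list them. The blocks of type 1 belong to the spaces used by Fordy [19] for derivative NLS equations.

**Remark 3.** Types 2 and 3 do not come from involutive data. For an involutive datum, write $W=E\oplus E'$, putting the eigenvalues $\mu$ and $-\mu$ of $\mathrm{ad}_{K_0}$ in different summands. The Jacobi identity gives $D(E,E)=D(E',E')=0$, so $\mathfrak t$ is a sum of two ideals. For types 2 and 3, by contrast, $\mathfrak t$ is $so(2k+2)$ and $sl(2k+2)$ respectively. The complex form of type 3 corresponds to the two-column case of a matrix reduction mentioned in [6].

**Example 2.** On $u(k)$ the maps $r_-X=\beta\,(\mathrm{tr}X)\,1$ and $r_+=1+r_-$ satisfy (2) for every real $\beta$. Type 2 therefore gives the integrable vector Thirring equations
$$p_y=q+i\beta|q|^2p,\qquad q_x=p+i(p^\dagger q)p+i\beta|p|^2q .$$
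For $\beta=0$ this is the system displayed in the Introduction. The vector case of the equations of [2, 4] is
$$p_y=q-i|q|^2p,\qquad q_x=p+i(p^\dagger q)p,$$
which is of type 1.

**Example 3.** Type 3 with $R_0=1$ gives the integrable $Sp(k)\times U(1)$-invariant system
$$p_y=q,\qquad q_x=p+i\big((p^\dagger q)p-(\tilde p^\dagger q)\tilde p+|p|^2q\big),\qquad \tilde p=\Omega\bar p .$$

## References

[1] Mikhailov A.V., Integrability of the two-dimensional Thirring model, *JETP Lett.* **23** (1976), 320–323.

[2] Skrypnyk T.V., Classical $R$-operators and integrable generalizations of Thirring equations, *SIGMA* **4** (2008), 011, arXiv:0802.0184.

[3] Semenov-Tian-Shansky M.A., What is a classical $r$-matrix?, *Funct. Anal. Appl.* **17** (1983), 259–272.

[4] Tsuchida T., Wadati M., Complete integrability of derivative nonlinear Schrödinger-type equations, *Inverse Problems* **15** (1999), 1363–1373.

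[5] Dubrovin B., Skrypnyk T., Classical double, $R$-operators, and negative flows of integrable hierarchies, *Theoret. and Math. Phys.* **172** (2012), 911–931.

[6] Tsuchida T., New reductions of integrable matrix PDEs: $Sp(m)$-invariant systems, arXiv:0712.4373.

[7] Basu-Mallick B., Sinha D., Integrable coupled bosonic massive Thirring model and its nonlocal reductions, arXiv:2307.00351.

[8] Zhiber A.V., Shabat A.B., Systems of equations $u_x=p(u,v)$, $v_y=q(u,v)$ that possess symmetries, *Dokl. Akad. Nauk SSSR* **277** (1984), 29–33.

[9] Anco S.C., Wolf T., Some symmetry classifications of hyperbolic vector evolution equations, nlin/0412015.

[10] Meshkov A.G., Vector hyperbolic equations with higher symmetries, *Teoret. Mat. Fiz.* **161** (2009), 176–190.

[11] Svinolupov S.I., Generalized Schrödinger equations and Jordan pairs, *Comm. Math. Phys.* **143** (1992), 559–575.

[12] Sokolov V.V., Symmetry approach to integrability and non-associative algebraic structures, arXiv:1711.10624.

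[13] Zakharov V.E., Schulman E.I., Degenerative dispersion laws, motion invariants and kinetic equations, *Phys. D* **1** (1980), 192–202.

[14] Sanders J.A., Wang J.P., On the integrability of homogeneous scalar evolution equations, *J. Differential Equations* **147** (1998), 410–434.

[15] Dorey P., Polvara D., Tree level integrability in 2d quantum field theories and affine Toda models, arXiv:2111.02210.

[16] Loos O., *Jordan pairs*, Lecture Notes in Math. 460, Springer, 1975.

[17] Bai C., Guo L., Ni X., Nonabelian generalized Lax pairs, the classical Yang–Baxter equation and PostLie algebras, *Comm. Math. Phys.* **297** (2010), 553–596.

[18] Jacobson N., *Lie algebras*, Interscience, 1962.

[19] Fordy A.P., Derivative nonlinear Schrödinger equations and Hermitian symmetric spaces, *J. Phys. A* **17** (1984), 1235–1245.
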